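\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gpres}[2]{\operatorname{Gp}\bigl\langle #1\:|\:#2 \bigr\rangle}
\newcommand{\Mpres}[2]{\operatorname{Mon}\bigl\langle #1\:|\:#2 \bigr\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\title[Submonoid membership in positive one-relator groups]{Submonoid membership in positive one-relator groups: \\ a short proof of undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foniqi, Gray and Nyberg-Brodda (2023) found an infinite family of positive one-relator groups, each containing a fixed finitely generated submonoid with undecidable membership problem. Their proof embeds the right-angled Artin group $A(P_4)$ and then applies a theorem of Lohrey and Steinberg (2008). We give a short proof that needs neither the embedding nor that theorem. Three commutation relations turn a halting computation of a counter machine into a product of generators of the submonoid, and two homomorphisms onto free groups recover the computation from any such product. Besides the halting problem, we use only normal forms in free groups and free products.
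\end{abstract}

\maketitle

\section{Introduction and summary of results}

The word problem in a group with one defining relation has been known to be decidable since the work of Magnus \cite{Magnus} in 1932. Attempts to prove the same for monoids lead to membership problems in one-relator groups. For instance, Guba \cite{Guba} reduced the word problem for one of the main families of one-relation monoids to the submonoid membership problem in \emph{positive} one-relator groups, those whose relator can be written without inverse letters. By Perrin \& Schupp \cite{PS}, these are exactly the one-relator groups that are also one-relation monoids.

Gray \cite{Gray} found the first one-relator group with undecidable submonoid membership problem, and Nyberg-Brodda \cite{NB} added an infinite family. The first positive examples are due to Foniqi, Gray \& Nyberg-Brodda \cite[Theorem~3.8]{FGN}. They are the groups
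\begin{equation}\label{eq:G}
G_{m,n}=\Gpres{\alpha,\beta}{(\beta\alpha^n)^m(\alpha^n\beta)^m=1},\qquad m,n\geq 2,
\end{equation}
in each of which membership is undecidable for one fixed finitely generated submonoid. The purpose of this article is to give a short and self-contained proof of that result (Theorem~\ref{thm:main}).

All three papers use the right-angled Artin group
\[
A(P_4)=\Gpres{a,b,c,d}{ab=ba,\ bc=cb,\ cd=dc},
\]
and the argument has two halves. The first is to embed $A(P_4)$ in the given group. In \cite{FGN} this takes a Reidemeister--Schreier computation, a retraction, and a chain of embeddings from \cite{NB}. Minasyan \& Valiunas \cite[Proposition~1.6]{MV} have since obtained a general criterion for such embeddings, using actions on trees and the Magnus--Moldavanskii hierarchy. The second half is the theorem of Lohrey \& Steinberg \cite[Theorem~7]{LS} that $A(P_4)$ has a finitely generated submonoid with undecidable membership problem. Its proof encodes a counter machine in a rational subset, and then passes to a submonoid by analysing cancellation in partially commutative words.

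Our observation is that one never needs to know all the relations among $a,b,c,d$. It is enough that the three commutations hold, and that erasing $b,d$ and erasing $a,c$ define homomorphisms onto free groups (Proposition~\ref{prop:criterion}). This shortens both halves. In Section~\ref{sec:groups} the embedding is replaced by two homomorphisms \emph{out of} $G_{m,n}$, for each of which there is one relation to check. In Section~\ref{sec:criterion} the submonoid is written down, and it is analysed by comparing reduced words in free groups.

Several ingredients come from earlier work. The four elements of $G_{m,n}$ and the change of generators are those of \cite[Lemmas~3.6 \& 3.7]{FGN}. The arithmetic form of the halting problem goes back to Minsky \cite{Minsky} and Conway \cite{Conway}; Kazachkov \cite[\S3]{Kaz} uses essentially the same rules to prove that double coset membership is undecidable in $A(P_4)$. Our automaton is a version of the encoding in \cite[Theorem~2]{LS}, which follows Aalbersberg \& Hoogeboom \cite{AH}. Marking its states by free generators is the device of \cite[Lemma~11]{LS}; see also \cite[\S3]{GN}. Projecting onto pairs of non-commuting letters is standard for trace monoids, cf.\ \cite[\S8]{MV}. What is added here is that two such projections suffice for the entire reduction, and that they exist for $G_{m,n}$.

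\section{Preliminaries}

\subsection*{Membership problems and automata}
We write $\N=\{0,1,2,\dots\}$, and $F(a,c)$ for the free group with basis $a,c$. Membership in a subset $S$ of a finitely generated group $G$ is \emph{decidable} if some algorithm determines whether a given word in the generators and their inverses represents an element of $S$. An \emph{automaton} over $G$ is a finite directed graph with edges labelled by elements of $G$, and with an initial and a final vertex. Its vertices are called \emph{states}. The label of a path is the product of the labels of its edges, and an element is \emph{accepted} if it labels a path from the initial to the final state.

\subsection*{Counter machines and arithmetic rules}
A \emph{two-counter machine} has states $0,\dots,K-1$ and configurations $(j,f,g)$, where $j$ is a state and $f,g\in\N$ are the counters. Each of its finitely many instructions leads from a state $j$ to a state $j'$ and does one of three things to a specified counter: adds $1$; subtracts $1$, provided the counter is positive; or leaves it unchanged, provided it is zero. Minsky \cite[Chapter~14]{Minsky} proved that there is a fixed machine for which it is undecidable whether a given configuration leads to the halting state. By appending instructions that empty the counters, we may take the question to be whether a given configuration leads to $(0,0,0)$.

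A \emph{rule} is a quadruple $(p,q,r,s)\in\N^4$ with $p,r\geq1$. It allows the steps
\[
pz+q\ \to\ rz+s\qquad(z\in\N).
\]
Given a set of rules, $N\to^*N'$ means that $N'$ is reached from $N$ in zero or more steps.

\begin{lemma}\label{lem:rules}
There is a finite set of rules for which it is undecidable whether a given $N\in\N$ satisfies $N\to^*0$.
\end{lemma}

\begin{proof}
Put $[j,w]=K(w-1)+j$, and encode the configuration $(j,f,g)$ of Minsky's machine by $[j,2^f3^g]$. This encoding is injective and sends $(0,0,0)$ to $0$. For an instruction from $j$ to $j'$, let $\ell=2$ or $\ell=3$ according as it concerns the first or the second counter, and take the rules
\begin{align*}
[j,z+1]&\to[j',\ell(z+1)] &&\text{for an addition,}\\
[j,\ell(z+1)]&\to[j',z+1] &&\text{for a subtraction,}\\
[j,\ell z+i]&\to[j',\ell z+i]\quad(0<i<\ell) &&\text{for a zero test.}
\end{align*}
From the code of a configuration, these lead exactly to the codes of its successors.
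\end{proof}

\section{Undecidability in positive one-relator groups}\label{sec:groups}

In this section we prove the theorem of Foniqi, Gray and Nyberg-Brodda.

\begin{theorem}\label{thm:main}
For all $m,n\geq2$, the positive one-relator group $G_{m,n}$ defined by \eqref{eq:G} has a fixed finitely generated submonoid in which membership is undecidable.
\end{theorem}

We deduce it from the following criterion, which is proved in Section~\ref{sec:criterion}.

\begin{prop}\label{prop:criterion}
Let $G$ be a finitely generated group, and let $H$ be the subgroup generated by elements $a,b,c,d\in G$. Suppose that
\begin{enumerate}
\item[(i)] $ab=ba$, $bc=cb$ and $cd=dc$;
\item[(ii)] there is a homomorphism $\rho\colon H\to F(a,c)$ sending $a,b,c,d$ to $a,1,c,1$;
\item[(iii)] there is a homomorphism $\pi\colon H\to F(b,d)$ sending $a,b,c,d$ to $1,b,1,d$.
\end{enumerate}
Then $G$ has a fixed finitely generated submonoid in which membership is undecidable.
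\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Change generators to $x=\beta\alpha^n$ and $y=\alpha$. Since $\alpha^n\beta=y^nxy^{-n}$, this gives
\[
G_{m,n}=\Gpres{x,y}{y^nx^my^{-n}=x^{-m}}.
\]
We check the hypotheses of Proposition~\ref{prop:criterion} for
\[
a=yx^my^{-1},\qquad b=y^{2n},\qquad c=x^m,\qquad d=xy^{2n}x^{-1}.
\]

(i) Conjugation by $y^n$ inverts $c$, so $bc=cb$. Conjugating this equation by $y$ gives $ba=ab$, and conjugating it by $x$ gives $dc=cd$.

(ii) Let $\theta$ be the automorphism of the free group $F=F(x_1,\dots,x_n)$ given by
\[
x_1\mapsto x_2\mapsto\dots\mapsto x_n\mapsto x_1^{-1}.
\]
Then $\theta^n$ inverts every $x_i$, and $\theta^{2n}=1$. Hence $x\mapsto x_1$, $y\mapsto\theta$ defines a homomorphism $G_{m,n}\to F\rtimes\langle\theta\rangle$ that kills $b$ and $d$. As $n\geq2$, it sends $a,c$ to $x_2^m,x_1^m$, which freely generate a subgroup. Its restriction to $H$ gives $\rho$.

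(iii) Adding the relation $x^m=1$ kills $a$ and $c$, and turns $G_{m,n}$ into the free product $\Gpres{x}{x^m=1}*\langle y\rangle$. There $x\neq1$, as $m\geq2$, so $y^{2n}$ and $xy^{2n}x^{-1}$ freely generate a subgroup. The restriction of this quotient map to $H$ gives $\pi$.
\end{proof}

The consequence for monoids follows as in \cite[Corollary~3.9]{FGN}.

\begin{cor}
For all $m,n\geq2$, the monoid $\Mpres{\alpha,\beta}{(\beta\alpha^n)^m(\alpha^n\beta)^m=1}$ has a fixed finitely generated submonoid in which membership is undecidable.
\end{cor}

\begin{proof}
The relation has the form $\beta w\beta=1$, so $\beta$ is a unit, and hence so is $w$. Since $w$ begins and ends with $\alpha$, this letter is a unit too. The monoid is therefore the group $G_{m,n}$.
\end{proof}

\section{Encoding computations in a submonoid}\label{sec:criterion}

It remains to prove Proposition~\ref{prop:criterion}. We assume its hypotheses, and fix rules $(p_i,q_i,r_i,s_i)$, $1\leq i\leq k$, as in Lemma~\ref{lem:rules}.

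\begin{construction}\label{con}
Put $e=a^{-1}ca$, and $t_j=a^jca^{-j}$ for $j\geq1$. Then $e$ commutes with $b$, and $\pi(e)=1$. The conjugates $a^jca^{-j}$ $(j\in\Z)$ freely generate a subgroup of $F(a,c)$. In particular, so do the images of $e,c,t_1,t_2,\dots$ under $\rho$. We denote these images by the same letters.

Let $\mathcal A$ be the automaton with states $1,\dots,k+2$, initial state $\sigma=k+1$, final state $\tau=k+2$, and edges
\begin{gather*}
\sigma\xrightarrow{\ e\,b^{q_i}c^{s_i}\ }i,\qquad
i\xrightarrow{\ b^{p_i}c^{r_i}\ }i,\qquad
i\xrightarrow{\ d\ }\sigma\qquad(1\leq i\leq k),\\
\sigma\xrightarrow{\ 1\ }\tau,\qquad
\tau\xrightarrow{\ (ed)^{-1}\ }\tau,\qquad
\tau\xrightarrow{\ (bc)^{-1}\ }\tau.
\end{gather*}
Let $M$ be the submonoid of $G$ generated by the $3k+3$ elements $t_\mu w\,t_\nu^{-1}$, one for each edge $\mu\xrightarrow{w}\nu$ of $\mathcal A$.
\end{construction}

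\begin{lemma}\label{lem:accept}
For $N\in\N$, the automaton $\mathcal A$ accepts $b^N$ if and only if $N\to^*0$.
\end{lemma}

\begin{proof}
Since $bc=cb$, the path that goes from $\sigma$ to $i$, takes the loop there $z$ times and returns to $\sigma$ has label $e\,b^{p_iz+q_i}c^{r_iz+s_i}d$. The accepted elements are therefore the products $uv^{-1}$ with
\[
u=\prod_{j=1}^{h}\bigl(e\,b^{X_j}c^{Y_j}d\bigr),\qquad
v=(bc)^{Z_0}\prod_{j=1}^{h'}\bigl(ed\,(bc)^{Z_j}\bigr),
\]
where $h,h',Z_j\in\N$ and each $X_j\to Y_j$ is a step. So $b^N$ is accepted exactly when $u=b^Nv$ for some such $u$ and $v$.

Suppose that $N=N_0\to N_1\to\dots\to N_h=0$. The commutation relations give
\[
\bigl(e\,b^{N_{j-1}}c^{N_j}d\bigr)\,b^{N_j}=b^{N_{j-1}}\bigl(ed\,(bc)^{N_j}\bigr).
\]
Applying this for $j=h,\dots,1$ gives $u=b^Nv$, where $h'=h$, $Z_0=0$, and $X_j=N_{j-1}$, $Y_j=Z_j=N_j$ for $1\leq j\leq h$.

Conversely, suppose that $u=b^Nv$. Applying $\rho$ and $\pi$ gives
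\begin{align*}
e\,c^{Y_1}\cdots e\,c^{Y_h}&=c^{Z_0}\,e\,c^{Z_1}\cdots e\,c^{Z_{h'}},\\
b^{X_1}d\cdots b^{X_h}d&=b^{N+Z_0}\,d\,b^{Z_1}\cdots d\,b^{Z_{h'}}.
\end{align*}
These are equations between positive words in free generators, so they hold letter by letter. The first gives $h'=h$, $Z_0=0$ and $Z_j=Y_j$ for $1\leq j\leq h$. The second then gives $(X_1,\dots,X_h,0)=(N,Y_1,\dots,Y_h)$. Since $X_j\to Y_j$ for every $j$, we have $N\to^*0$.
\end{proof}

\begin{lemma}\label{lem:monoid}
For $N\in\N$, the automaton $\mathcal A$ accepts $b^N$ if and only if $t_\sigma b^Nt_\tau^{-1}\in M$.
\end{lemma}

\begin{proof}
If $b^N$ labels a path from $\sigma$ to $\tau$, then the product of the generators of $M$ along that path telescopes to $t_\sigma b^Nt_\tau^{-1}$.

Conversely, write $t_\sigma b^Nt_\tau^{-1}$ as a product of generators of $M$, and merge neighbouring factors whenever the edge of the first ends where the edge of the second begins. This gives
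\begin{equation}\label{eq:paths}
t_\sigma b^Nt_\tau^{-1}=\bigl(t_{\mu_1}w_1t_{\nu_1}^{-1}\bigr)\cdots\bigl(t_{\mu_l}w_lt_{\nu_l}^{-1}\bigr),
\end{equation}
where $w_j$ labels a non-empty path from $\mu_j$ to $\nu_j$, and $\nu_j\neq\mu_{j+1}$ for $j<l$.

If $\mu_j=\nu_j$, then $\rho(w_j)\neq1$. Indeed, a closed path either stays at $\tau$ or avoids $\tau$. In the first case $\rho(w_j)$ is a non-empty word in $e^{-1},c^{-1}$. In the second it is a positive word in $e,c$, and it is non-empty because every $r_i\geq1$ and the edges labelled $d$ alone form no closed path.

Now apply $\rho$ to \eqref{eq:paths}, and write each $\rho(w_j)$ as a reduced word in $e^{\pm1},c^{\pm1}$. By the previous paragraph, and since $\nu_j\neq\mu_{j+1}$, the right-hand side is a reduced word in the free generators $e,c,t_1,t_2,\dots$. The left-hand side is the reduced word $t_\sigma t_\tau^{-1}$. Hence $l=1$, $\mu_1=\sigma$ and $\nu_1=\tau$. Equation \eqref{eq:paths}, which holds in $G$, now says that $b^N=w_1$, so $b^N$ is accepted.
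\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The finitely generated submonoid $M$ of Construction~\ref{con} does not depend on $N$. By Lemmas~\ref{lem:accept} and~\ref{lem:monoid}, it contains $t_\sigma b^Nt_\tau^{-1}$ if and only if $N\to^*0$, and this is undecidable by Lemma~\ref{lem:rules}.
\end{proof}

\begin{remark}
The hypotheses of Proposition~\ref{prop:criterion} say that the natural map $A(P_4)\to F(a,c)\times F(b,d)$ factors through $H$. Taking $G=A(P_4)$, we obtain a short proof of \cite[Theorem~7]{LS} as well. Our argument neither uses nor proves that $A(P_4)$ embeds in $G_{m,n}$. That fact is still needed for the classification of the right-angled Artin subgroups of one-relation monoids in \cite[Theorem~3.10]{FGN}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH}
IJ.~J. Aalbersberg and H.~J. Hoogeboom, \emph{Characterizations of the decidability of some problems for regular trace languages}, Math. Systems Theory \textbf{22} (1989), 1--19.

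\bibitem{Conway}
J.~H. Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, pp.~49--52.

\bibitem{FGN}
I.~Foniqi, R.~D. Gray and C.-F. Nyberg-Brodda, \emph{Membership problems for positive one-relator groups and one-relation monoids}, arXiv:2305.15672 (2023).

\bibitem{Gray}
R.~D. Gray, \emph{Undecidability of the word problem for one-relator inverse monoids via right-angled Artin subgroups of one-relator groups}, Invent. Math. \textbf{219} (2020), 987--1008.

\bibitem{GN}
R.~D. Gray and C.-F. Nyberg-Brodda, \emph{Membership problems in braid groups and Artin groups}, arXiv:2409.11335 (2024).

\bibitem{Guba}
V.~S. Guba, \emph{On the relationship between the problems of equality and divisibility of words for semigroups with a single defining relation}, Izv. Math. \textbf{61} (1997), 1137--1169.

\bibitem{Kaz}
I.~Kazachkov, \emph{The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215 (2026).

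\bibitem{LS}
M.~Lohrey and B.~Steinberg, \emph{The submonoid and rational subset membership problems for graph groups}, J. Algebra \textbf{320} (2008), 728--755.

\bibitem{Magnus}
W.~Magnus, \emph{Das Identit\"atsproblem f\"ur Gruppen mit einer definierenden Relation}, Math. Ann. \textbf{106} (1932), 295--307.

\bibitem{MV}
A.~Minasyan and M.~Valiunas, \emph{Right-angled Artin subgroups and free products in one-relator groups}, arXiv:2404.15479 (2024).

\bibitem{Minsky}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{NB}
C.-F. Nyberg-Brodda, \emph{On the Diophantine problem in some one-relator groups}, arXiv:2208.07145 (2022).

\bibitem{PS}
D.~Perrin and P.~Schupp, \emph{Sur les mono\"{\i}des \`a un relateur qui sont des groupes}, Theoret. Comput. Sci. \textbf{33} (1984), 331--334.

\end{thebibliography}

\end{document}
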